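\documentclass[11pt]{amsart}
\usepackage[text={440pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathfrak e}
\newcommand{\h}{\mathsf h}
\newcommand{\Ham}{\mathcal H}
\newcommand{\cyl}{\mathcal C}
\renewcommand{\a}{\mathbf a}
\newcommand{\g}{\mathbf g}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp asymptotics for the surface tension]{Sharp asymptotics for the finite-volume surface tension of the $\nabla\phi$ model}
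\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every convex, non-affine potential, hard constraints included, we prove that the surface tension of the $\nabla\phi$ model in a cube of side $r$, with affine boundary condition of slope $p$, equals $\bar\nu(p)+b(p)r^{-1}+O(r^{-8/7})$. For uniformly convex potentials, where the rate $r^{-1}$ was predicted by Dario, the remainder is $O(r^{-2}\log r)$ uniformly in the slope. This is optimal in dimension two, and optimal up to the logarithm in higher dimensions. We also obtain the optimal rate for the dual surface tension and, in the uniformly convex case, the exact order of the $L^2$-norm of the field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The macroscopic shape of an interface between two phases is governed by the surface tension, that is, the free energy per unit area of a flat interface of prescribed slope. In the $\nabla\phi$ model the interface is the graph of a function $\phi:\Z^d\to\R$, with $d\ge2$. A bond $e=(x,x+\e_i)$ carries the gradient $\nabla\phi(e):=\phi(x+\e_i)-\phi(x)$, a potential $V_e:=V_i$ and, given $p\in\R^d$, the slope $p(e):=p_i$. For $r\ge3$, let $Q_r:=\{1,\dots,r\}^d$, $Q_r^\circ:=\{2,\dots,r-1\}^d$ and $\partial Q_r:=Q_r\setminus Q_r^\circ$. The finite-volume surface tension is
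\begin{equation}\label{e.nu}
\nu(Q_r,p):=-\frac1{r^d}\log\int\exp\Big(-\sum_{e\subseteq Q_r}V_e\big(p(e)+\nabla\phi(e)\big)\Big)\prod_{x\in Q_r^\circ}d\phi(x),
\end{equation}
where $\phi=0$ on $\partial Q_r$. We write $\phi_{r,p}$ for a field whose density is proportional to the integrand.

Funaki and Spohn~\cite{FS} showed by subadditivity that $\nu(Q_r,p)$ has a limit $\bar\nu(p)$ for uniformly convex potentials. This limit drives the hydrodynamic limit~\cite{FS} and the large deviations~\cite{DGI} of the model; for general convex potentials, see Sheffield~\cite{Sh}. Dario~\cite[Theorem 1.1]{D18} proved, in the uniformly convex case, that
\[
|\nu(Q_r,p)-\bar\nu(p)|\le Cr^{-\alpha}(1+|p|^2)
\]
for a small exponent $\alpha>0$. He noted that the error is asymptotic to a multiple of $r^{-1}$ for the Gaussian free field, and predicted the same rate for all uniformly convex potentials. Our first theorem proves this prediction, including the existence of the coefficient of $r^{-1}$, and shows that convexity alone suffices. We consider two hypotheses.
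\begin{enumerate}
\item[(C)] Each $V_i:\R\to(-\infty,+\infty]$ is convex, is not affine, and is finite on a nonempty open interval. We let $\mathcal P$ be the interior of $\prod_i\{V_i<\infty\}$.
\item[(U)] Each $V_i$ is $C^{1,1}$, $V_i(0)=V_i'(0)=0$, and $\lambda\le V_i''\le\lambda^{-1}$ almost everywhere, for some $\lambda\in(0,1]$.
\end{enumerate}
Hypothesis (U) is that of~\cite{D18}, without evenness. Hypothesis (C) also allows $|t|^s$ for every $s\ge1$, and the hammock potential, for which the field is a uniformly chosen Lipschitz function.

\begin{theorem}[Two-term expansion of the surface tension]\label{t.convex}
Assume \textup{(C)}. There exist functions $\bar\nu,b:\mathcal P\to\R$ such that, for each $p\in\mathcal P$ and $r\ge3$,
\[
\Big|\nu(Q_r,p)-\bar\nu(p)-\frac{b(p)}r\Big|\le Cr^{-8/7}.
\]
Both $b(p)$ and the constant $C:=C(d,V,p)$ are locally bounded in $p\in\mathcal P$.
\end{theorem}

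\begin{theorem}[Sharp remainder]\label{t.sharp}
Assume \textup{(U)}. There exists $C:=C(d,\lambda)<\infty$ such that, for each $p\in\R^d$ and $r\ge3$,
\[
\Big|\nu(Q_r,p)-\bar\nu(p)-\frac{b(p)}r\Big|\le C\,\frac{\log r}{r^2}
\qquad\text{and}\qquad
\Big|b(p)+\sum_{i=1}^dV_i(p_i)\Big|\le C.
\]
\end{theorem}

The proof of Theorem~\ref{t.sharp} goes through a bound on the mean of the field. This bound also gives the optimal form of~\cite[Theorem 1.2]{D18}, where the mean square of $\phi_{r,p}$ is bounded by $Cr^{2-\alpha}(1+|p|^2)$.

\begin{theorem}[Size of the field]\label{t.field}
Assume \textup{(U)} and let $G_r$ be the Dirichlet Green's function of the discrete Laplacian in $Q_r^\circ$. There exists $C:=C(d,\lambda)<\infty$ such that, for each $p\in\R^d$, $r\ge3$ and $x\in Q_r^\circ$,
\[
|\E[\phi_{r,p}(x)]|\le C\qquad\text{and}\qquad \lambda G_r(x,x)\le\E[\phi_{r,p}(x)^2]\le CG_r(x,x).
\]
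In particular, $r^{-d}\sum_x\E[\phi_{r,p}(x)^2]$ is of order $\log r$ if $d=2$, and of order $1$ if $d\ge3$.
\end{theorem}

Several quantitative results have appeared since~\cite{D18}. Armstrong and Wu~\cite{AW} proved, for H\"older continuous $V''$, that the Hessian of the Dirichlet surface tension converges at a small algebraic rate. Armstrong and Dario~\cite[Proposition 3.10]{AD} obtained an optimal rate for the gradient of the periodic surface tension, and Dario~\cite[Proposition 5.1]{D24} obtained a rate for a class of degenerate convex potentials. The periodic model has no boundary, whereas $b(p)$ is a boundary free energy. The closest result to Theorem~\ref{t.field} is that of Miller~\cite[Theorem 1.3]{Mi}: if $d=2$ and $V''$ is Lipschitz, the mean is approximately harmonic outside a boundary layer of mesoscopic width. Here we have to control the effect of that layer.

\subsection{Notations and assumptions}
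Intervals of integers are written $[a,b]$, and a box is a product of such intervals. We set $\Lambda_R:=[-R,R]^d$ and $\T_N:=(\Z/N\Z)^d$. For a function $\g$ on bonds, $\g_i(x):=\g(x,x+\e_i)$ and $\nabla\cdot\g(x):=\sum_i(\g_i(x)-\g_i(x-\e_i))$. The $L^k$-norm of a random variable is $\|\cdot\|_k$, and the $\ell^2$-norm on sites or bonds is $|\cdot|_2$. A random vector $X$ with density $g$ has differential entropy $\h(X):=-\int g\log g$, and $\Ent$ denotes the Shannon entropy of a discrete variable. Under (U), the positive constants $c,C$ depend only on $d$ and $\lambda$. Under (C), they may depend on $V$ and, locally uniformly, on the slope.

\subsection{Optimality and the dual surface tension}

\begin{remark}
Under (U), Theorem~\ref{t.sharp} shows that $\sup_p|\nu(Q_r,p)-\bar\nu(p)|/(1+|p|^2)$ lies between $c/r$ and $C/r$ for every potential. The coefficient $b(p)$ can vanish, but only exceptionally. Indeed, replacing $V_i$ by $V_i(s\,\cdot)$ and $p$ by $p/s$ adds $(1-2/r)^d\log s$ to $\nu$, hence $-2d\log s$ to $b$. So $b$ vanishes for exactly one $s>0$.
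\end{remark}

\begin{remark}
The same scaling shows that the remainder cannot be $o(r^{-2})$ for all potentials satisfying (U). If $d=2$, the Dirichlet Laplacian on $[1,n-1]^2$ has log-determinant $c_2n^2+c_1n-\frac12\log n+O(1)$, see~\cite{DD}. For the Gaussian free field the remainder is thus $-\frac14r^{-2}\log r+O(r^{-2})$. We do not decide whether the logarithm is needed when $d\ge3$, and we do not claim that the exponent $8/7$ is optimal.
\end{remark}

The main theorem of~\cite{D18} also gives a small algebraic rate for
\[
\nu^*(Q_r,q):=\frac1{r^d}\log\int\exp\Big(-\sum_{e\subseteq Q_r}\big(V_e(\nabla\phi(e))-q(e)\nabla\phi(e)\big)\Big)\,d\phi,
\]
where the integral is over the Euclidean space of mean-zero functions on $Q_r$. For this quantity we obtain the optimal rate, but not the existence of a coefficient. Let $\mathcal Q$ be the set of $q\in\R^d$ such that $\int e^{q_it-V_i(t)}dt<\infty$ for all $i$. It is nonempty under (C).

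\begin{theorem}[Rate for the dual surface tension]\label{t.dual}
Assume \textup{(C)}, let $q\in\mathcal Q$, and set $\bar\nu^*(q):=\sup_{p\in\mathcal P}(p\cdot q-\bar\nu(p))$. Then $|\nu^*(Q_r,q)-\bar\nu^*(q)|\le C(d,V,q)/r$ for $r\ge3$. Under \textup{(U)},
\[
\frac cr\le\sup_{q\in\R^d}\frac{|\nu^*(Q_r,q)-\bar\nu^*(q)|}{1+|q|^2}\le\frac Cr.
\]
\end{theorem}

\subsection{Strategy of the proof}
We show that the free energy of a box is almost an affine function of each side length. This forces it to be almost a polynomial on cubes.

Under (C), we prove that the cost of cutting a box along a hyperplane hardly depends on the position of the cut. The four functions theorem reduces this to a lower bound on the probability that the periodic field has one sign on the cut and the opposite sign on the boundary of the box. To bound this probability we use a shift that depends on the configuration, an idea of Richthammer~\cite{Ri} which Mi\l o\'s and Peled~\cite{MP} brought to random surfaces.

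Under (U), we exchange the ends of two boxes along a transport map. The use of displacement convexity for this model comes from~\cite{D18}. We use Knothe's triangular map~\cite{Kn}, which lets the interpolation parameter vary in space. The exchange is cheap if the mean of the field is bounded. We prove this with the dynamical coupling of~\cite{FS} and Tartar's method of oscillating test functions. That the noise can make up for the lack of continuity of $V''$ was observed in~\cite{AD}.

\subsection{Outline of the paper}
Section~\ref{s.prelim} collects the tools. Theorem~\ref{t.convex} is proved in Section~\ref{s.convex}, Theorem~\ref{t.field} in Section~\ref{s.mean}, Theorem~\ref{t.sharp} in Section~\ref{s.sharp} and Theorem~\ref{t.dual} in Section~\ref{s.dual}.

\section{Preliminaries}\label{s.prelim}

\subsection{Reduction to the zero slope}\label{s.reduction}
Let $p\in\mathcal P$. Under (C) fix some $q\in\mathcal Q$, and under (U) take $q_i:=V_i'(p_i)$. The convex potentials $\tilde V_i(t):=V_i(p_i+t)-V_i(p_i)-q_it$ satisfy, locally uniformly in $p$,
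\begin{equation}\label{e.norm}
\tilde V_i(0)=0,\qquad \tilde V_i(t)\ge c|t|-C,\qquad \tilde V_i\le C\text{ on }\{|t|\le c\}.
\end{equation}
If $V$ satisfies (U), so does $\tilde V$, with the same $\lambda$. For a finite set $D\subseteq\Z^d$, we extend each $\phi\in\R^D$ by zero and define
\[
\Ham(\phi):=\sum_e\tilde V_e(\nabla\phi(e)),\quad F(D):=-\log\int_{\R^D}e^{-\Ham},\quad f(n_1,\dots,n_d):=F\Big(\prod_i[1,n_i]\Big).
\]
Let $\P_D$ be the law with density $e^{F(D)-\Ham}$. Linear terms sum to zero, so $\phi_{r,p}$ has law $\P_{Q_r^\circ}$ and
\begin{equation}\label{e.nuf}
\nu(Q_r,p)=\Big(1-\frac1r\Big)\sum_iV_i(p_i)+r^{-d}f(r-2,\dots,r-2).
\end{equation}
We have $|F(D)|\le C|D|$. For one bound, restrict the integral to $|\phi|\le c/2$. For the other, integrate along a spanning forest rooted outside $D$. In Sections~\ref{s.convex} to~\ref{s.sharp} we work with $\tilde V$ and drop the tilde.

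\subsection{Almost affine functions}
We say that $f$ is \emph{almost affine with exponent $\varkappa$} if the following holds for every $n\ge1$. When all variables but one are fixed in $[n,4n]$, the resulting function of one variable satisfies
\begin{equation}\label{e.affine}
|f(n+s+t)+f(n)-f(n+s)-f(n+t)|\le Cn^\varkappa\qquad(s,t\ge0,\ s+t\le3n).
\end{equation}

\begin{lemma}\label{l.poly}
If $f$ is almost affine with exponent $\varkappa$, where $d-2\le\varkappa<d-1$, then there are $c_d,c_{d-1}$, bounded by $C$, such that for every $m\ge1$,
\[
|f(m,\dots,m)-c_dm^d-c_{d-1}m^{d-1}|\le
\begin{cases}Cm^\varkappa&\text{if }\varkappa>d-2,\\ Cm^{d-2}\log(2m)&\text{if }\varkappa=d-2.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the right side of~\eqref{e.affine}. Let $g(s)$ be $f(n+s)$ minus its affine interpolant at $s=0$ and $s=3n$, so that $|g(s+t)-g(s)-g(t)|\le\delta$. Set $M:=\max_{s\le3n/2}|g(s)|$. Taking $t=3n-s$ gives $|g|\le M+\delta$, and then $t=s$ gives $2M\le M+2\delta$. Hence $|g|\le3\delta$.

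Interpolation does not increase the supremum norm. Interpolating in each variable in turn, we find that $f$ is within $3d\delta$ of a multi-affine function on $[n,4n]^d$. So there is a polynomial $P_n(m)=\sum_{j=0}^dc_j(n)m^j$ with $|f(m,\dots,m)-P_n(m)|\le Cn^\varkappa$ for $m\in[n,4n]$.

Let $n\ge d$ run over the powers of two. Lagrange interpolation at $d+1$ integers of $[2n,4n]$, spaced at least $cn$ apart, gives $|c_j(2n)-c_j(n)|\le Cn^{\varkappa-j}$. For the first such $n$, the coefficients are bounded since $|F(D)|\le C|D|$. Therefore $c_j(n)=c_j+O(n^{\varkappa-j})$ if $j>\varkappa$, while $c_j(n)=O(\log n)$ if $j=\varkappa$ and $c_j(n)=O(n^{\varkappa-j})$ if $j<\varkappa$.
\end{proof}

By~\eqref{e.nuf}, Theorems~\ref{t.convex} and~\ref{t.sharp} follow once $f$ is shown to be almost affine with exponents $d-8/7$ and $d-2$ respectively. The coefficients are
\[
\bar\nu(p)=\sum_iV_i(p_i)+c_d,\qquad b(p)=-\sum_iV_i(p_i)-2dc_d+c_{d-1}.
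\]

\subsection{The entropy and the periodic model}
We use freely Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. The next lemma is standard, see~\cite{BM}.

\begin{lemma}\label{l.logconcave}
If $X\in\R^k$ has a log-concave density $g$, then
\[
-\h(X)\le\log g(\E X)\le\log\sup g\le k-\h(X).
\]
\end{lemma}

\begin{proof}
The first bound is Jensen's inequality. If $g(y)>0$ and $0<t<1$, then
\[
e^{t(\log g(y)+\h(X))}\le\int g(y)^tg(x)^{1-t}dx\le\int g(ty+(1-t)x)\,dx=(1-t)^{-k}.
\]
Take logarithms, divide by $t$ and let $t\to0$.
\end{proof}

For $N\ge3$ and a function $\theta$ on the bonds of $\T_N$, set
\[
\Phi_N(\theta):=-\log\int_{\{\psi(0)=0\}}\exp\Big(-\sum_{e\subseteq\T_N}V_e\big(\theta(e)+\nabla\psi(e)\big)\Big)d\psi,\qquad\sigma_N(p):=N^{-d}\Phi_N(p).
\]
The \emph{periodic field of slope $p$} is the field $\psi$ whose density is proportional to the integrand for $\theta=p$. The law of $\nabla\psi$ is translation invariant, and hence $\E\psi=0$. For a nonempty $A\subseteq\T_N$, let $\h(A)$ be the entropy of $(\psi(x)-\psi(a))_{x\in A\setminus\{a\}}$. It does not depend on $a\in A$ and is invariant under translations of $A$.

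\begin{lemma}\label{l.torus}
Suppose that the $V_i$ are convex, $V_i(t)\ge c_0|t|-C_0$ and $\sigma_N(p)\le C_0$. With $C:=C(d,c_0,C_0)$, the periodic field satisfies:
\begin{enumerate}
\item[(i)] the density and the first absolute moment of $p(e)+\nabla\psi(e)$ are at most $C$;
\item[(ii)] for each connected set $A$, $\ -C|A|-\log N\le\h(A)\le C|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H:=\sum_eV_e(p(e)+\nabla\psi(e))$. Integrating along a spanning tree gives $\int e^{-H/2}\le C^{N^d}$. Hence $\E e^{H/2}\le C^{N^d}$ and $\E H\le CN^d$, which gives the moment bound. A real variable satisfies $\h(X)\le1+\log(2\E|X|)$, so subadditivity along a spanning tree of $A$ gives $\h(A)\le C|A|$.

Next, $\h(\T_N)=\E H-N^d\sigma_N(p)\ge-CN^d$. Subadditivity along a spanning tree with $N^d-N^{d-1}$ bonds parallel to $e$ then gives $\h(\nabla\psi(e))\ge-C$, and Lemma~\ref{l.logconcave} bounds the density.

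The last bound follows from Shearer's argument. Order the sites starting from $0$, and let $\h_x$ be the entropy of $\psi(x)$ given all previous values. Since $\E|\psi(x)|\le CN$ and conditioning decreases entropy, for each $z\in\T_N$,
\[
\h(A)+\log(CN)\ge\h\big((A+z)\cup\{0\}\big)\ge\sum_{x\in(A+z)\setminus\{0\}}\h_x.
\]
The average of the right side over $z$ is $|A|N^{-d}\h(\T_N)\ge-C|A|$.
\end{proof}

\subsection{Functional inequalities}
Assume (U). For the measure $\P_D$ or for a periodic field, let $X$ be a function of the gradient which is $L$-Lipschitz for $|\cdot|_2$. The concentration inequality for uniformly log-concave measures~\cite{BL,BoL} states that
\begin{equation}\label{e.conc}
\E e^{t(X-\E X)}\le e^{t^2L^2/(2\lambda)}\quad(t\in\R),\qquad\var X\le L^2/\lambda.
\end{equation}

Let $\a(t,e)$ be continuous in $t$, with $\lambda\le\a\le\lambda^{-1}$. By~\cite[Propositions B.3 and B.4]{GOS}, the heat kernel of $\partial_t-\nabla\cdot\a\nabla$ on $\Z^d$ satisfies, with $\tau:=\max(1,t-s)$,
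\begin{equation}\label{e.NA}
P(t,x;s,y)\le C\tau^{-d/2}e^{-c|x-y|/\sqrt\tau},\qquad P(t,x;s,y)\ge c\tau^{-d/2}\ \text{ if }|x-y|^2\le t-s.
\end{equation}
Let $\cyl_R:=\{-R^2\le t\le0\}\times\Lambda_R$. A subsolution in $\cyl_R$ is a continuous function with $\partial_tu\le\nabla\cdot\a\nabla u$ at the sites of $\Lambda_{R-1}$, and a solution is one with equality. We recall the classical consequence of~\eqref{e.NA}, as in~\cite{FaS}.

\begin{lemma}\label{l.nash}
There exist an integer $K>3d$ and $\vartheta,\alpha\in(0,1)$, depending on $d$ and $\lambda$, such that for all integers $R\ge R'\ge1$:
\begin{enumerate}
\item[(i)] if $u\ge0$ is a subsolution in $\cyl_{KR}$ and $u(-(9d+1)R^2,\cdot)$ vanishes on at least a quarter of $\Lambda_{2R}$, then $\sup_{\cyl_R}u\le\vartheta\sup_{\cyl_{KR}}u$;
\item[(ii)] if $u$ is a solution in $\cyl_R$, then $\osc_{\cyl_{R'}}u\le C(R'/R)^\alpha\osc_{\cyl_R}u$.
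\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:=-(9d+1)R^2$ and $y\in\Lambda_{2R}$. By~\eqref{e.NA}, $P(\cdot,\cdot\,;s,y)$ is at least $cR^{-d}$ on $\cyl_R$ and at most $C(KR)^{-d}$ outside $\Lambda_{KR-1}$. For large $K$, the maximum principle shows that the kernel killed outside $\Lambda_{KR-1}$ is at least $cR^{-d}/2$ on $\cyl_R$. Comparing it with the nonnegative supersolution $\sup_{\cyl_{KR}}u-u$ gives (i). For (ii), subtract from $u$ the midpoint of its range, apply (i) to the positive or the negative part, and iterate.
\end{proof}

\section{The two-term expansion for convex potentials}\label{s.convex}

This section proves the following proposition, and thus Theorem~\ref{t.convex}.

\begin{proposition}\label{p.convex}
For convex potentials satisfying~\eqref{e.norm}, $f$ is almost affine with exponent $d-8/7$.
\end{proposition}

We may assume that $n$ is large and that the free variable is the first one. Fix $a,a',n_2,\dots,n_d\in[n,4n]$ and let $N:=10n$. In $\T_N$, consider the box and the cut
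\[
D:=[-a,a']\times\prod_{i\ge2}[1,n_i],\qquad T:=\{0\}\times\prod_{i\ge2}[1,n_i].
\]
Let $S$ be the set of sites at $\ell^\infty$-distance one from $D$. Then $0\in S$, the set $S\cup T$ is connected, and $|S\cup T|\le Cn^{d-1}$.

Let $\mu$ be the probability measure on $\R^{\T_N}$ whose density $g$ is proportional to $\exp(-|\psi(0)|-\sum_eV_e(\nabla\psi(e)))$. It is centered and log-concave. Its gradient is that of the periodic field of slope $0$, to which Lemma~\ref{l.torus} applies by~\eqref{e.norm}. For $A\subseteq\T_N$, let $\pi_A$ be the integral of $g$ over the functions vanishing on $A$. The contribution of the exterior of $D$ cancels in the ratio $\pi_S/\pi_{S\cup T}$, so
\begin{equation}\label{e.cut}
\log\pi_S-\log\pi_{S\cup T}=f(a)+f(a')-f(a+a'+1).
\end{equation}
Set $\varsigma:=\mathbf 1_T-\mathbf 1_S$ and $E_\pm:=\{\pm\varsigma\psi>0\text{ on }S\cup T\}$.

\subsection{Decoupling the cut from the boundary}

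\begin{lemma}\label{l.decouple}
One has $|\log\pi_{S\cup T}-\log\pi_S-\log\pi_T|\le-\log\mu(E_+)-\log\mu(E_-)$.
\end{lemma}

\begin{proof}
We use the four functions theorem~\cite{AhD}, in the form of~\cite[Theorem 2.1]{KR}. It states that, for a product of $\sigma$-finite measures on $\R$, nonnegative functions with $g_1(\psi)g_2(\psi')\le g_3(\psi\vee\psi')g_4(\psi\wedge\psi')$ for all $\psi,\psi'$ satisfy $\int g_1\int g_2\le\int g_3\int g_4$. By convexity of the $V_i$, we have $g(\psi)g(\psi')\le g(\psi\vee\psi')g(\psi\wedge\psi')$.

Put the measure $\mathrm{Leb}+\delta_0$ on the sites of $S\cup T$ and $\mathrm{Leb}$ on the others. Let $\langle I,J\rangle$ be the integral of $g$ over $\{\psi(S)\subseteq I,\ \psi(T)\subseteq J\}$, and write $0,+,-,*$ for the sets $\{0\}$, $(0,\infty)$, $(-\infty,0)$, $\R\setminus\{0\}$. Then $\langle0,0\rangle=\pi_{S\cup T}$, $\langle0,*\rangle=\pi_S$, $\langle*,0\rangle=\pi_T$ and $\langle*,*\rangle=1$. The theorem gives
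\begin{align*}
\pi_{S\cup T}\,\mu(E_+)=\langle0,0\rangle\langle-,+\rangle&\le\langle0,+\rangle\langle-,0\rangle\le\pi_S\pi_T,\\
\pi_S\,\mu(E_+)=\langle0,*\rangle\langle-,+\rangle&\le\langle0,+\rangle\langle-,*\rangle\le\langle0,+\rangle,\\
\pi_T\,\mu(E_-)=\langle*,0\rangle\langle+,-\rangle&\le\langle+,0\rangle\langle*,-\rangle\le\langle+,0\rangle,\\
\langle0,+\rangle\langle+,0\rangle&\le\langle+,+\rangle\langle0,0\rangle\le\pi_{S\cup T}.
\end{align*}
The first line bounds $\pi_{S\cup T}$ from above, and the other three bound it from below.
\end{proof}

\subsection{Shifting the field}
With $\dist$ the graph distance, set
\[
\ep:=n^{-2/3},\qquad u(x):=\ep\big(\dist(x,S)-\dist(x,T)\big).
\]
Then $|\nabla u|\le2\ep$, and $\varsigma u=|u|\ge\ep$ on $S\cup T$.

\begin{lemma}\label{l.shift}
There exist random fields $\psi^\pm$, whose laws have relative entropies $I_\pm\le Cn^{d-7/6}$ with respect to $\mu$, such that $\E|\nabla\psi^\pm(e)|\le C$, $\E|\psi^\pm(x)|\le Cn$, and
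\begin{equation}\label{e.shiftmean}
\pm\varsigma(x)\E\psi^\pm(x)>|u(x)|\qquad(x\in S\cup T).
\end{equation}
\end{lemma}

\begin{proof}
We split the proof into three steps. We first single out the bonds whose gradient should not be changed, then build a shift which respects them, and finally compute its cost.

\emph{Step 1.} Let $s:=n^{-1/12}$. Write the density of $\nabla\psi(e)$ under $\mu$, for $e$ parallel to $\e_i$, as $e^{-W_i}$. It is bounded by $C$, and $W_i$ is the sum of $V_i$ and a convex function. Let $W_i'$ be the right derivative, set to $-\infty$ and $+\infty$ to the left and right of the support. Let $J_i$ be the open interval with the possibly infinite endpoints $\sup\{W_i'<-s^{-2}\}$ and $\inf\{W_i'>s^{-2}\}$. Beyond these endpoints the density decays at exponential rate at least $s^{-2}$; in particular $J_i\neq\emptyset$. The measure $V_i''$ gives mass at most $2s^{-2}$ to $J_i$. Define
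\[
\omega_e:=\min\big\{1,\ \big(s^{-1}\dist(\nabla\psi(e),\R\setminus J_i)-1\big)_+\big\},
\]
and call $e$ \emph{bad} if $\omega_e<1$.

Outside an event of probability $Ce^{-1/s}$, a given bond can be bad only if its gradient is within $2s$ of an endpoint of $J_i$. So it is bad with probability at most $Cs$. Let $k:=12(d+5)$. By Lemmas~\ref{l.logconcave} and~\ref{l.torus}(ii), the gradients along a self-avoiding path of $k$ bonds have a joint density bounded by $CN$. Let $\mathcal G$ be the event that no such path consists of bad bonds only. Then
\[
\mu(\mathcal G^c)\le CN^d\big(Ns^k+e^{-1/s}\big)\le Cn^{-4}.
\]
From now on $\psi$ has law $\mu(\cdot\,|\,\mathcal G)$. Under $\mu$, the variable $\psi(x)$ is centered, and its second moment is at most $Cn^2$ by log-concavity. The Cauchy--Schwarz inequality thus gives $|\E\psi(x)|\le C/n$.

\emph{Step 2.} Define
\[
U_0(x):=\min_\gamma\Big\{u(\text{end of }\gamma)+3k\ep\sum_{e\in\gamma}\omega_e\Big\},\qquad U(x):=U_0(x)+6k\ep\,\varsigma(x)\min_{e\ni x}\omega_e,
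\]
where $\gamma$ ranges over the paths from $x$ with at most $k$ bonds, the trivial one included. Then $u-2k\ep\le U_0\le u$. A minimizing path can be taken self-avoiding, and it uses only bad bonds. On $\mathcal G$ it therefore has fewer than $k$ bonds, and can be extended to start from any neighbor of $x$. Hence $|\nabla U_0(e)|\le3k\ep\,\omega_e$ and
\begin{equation}\label{e.gradU}
|\nabla U(e)|\le15k\ep\,\omega_e\qquad\text{on }\mathcal G.
\end{equation}
Set $\psi^\pm:=\psi\pm U$. The moment bounds are clear. Since $\E\min_{e\ni x}\omega_e\ge1/2$, we have $\varsigma\,\E U\ge|u|+k\ep$ on $S\cup T$, and~\eqref{e.shiftmean} follows.

\emph{Step 3.} The map $\psi\mapsto U$ is Lipschitz on $\R^{\T_N}$ for the supremum norm, with constant $C\ep/s\le1/2$. So the maps $\psi\mapsto\psi\pm U$ are bi-Lipschitz bijections. The eigenvalues of the Jacobian matrix $U'$ have modulus at most $C\ep/s$, whence
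\[
\det(\mathrm{Id}+U')\det(\mathrm{Id}-U')\ge(1-C\ep^2s^{-2})^{N^d}.
\]
We change variables and use $|U(0)|\le C$ and $\mu(\mathcal G)\ge1/2$ to obtain
\[
I_++I_-\le C+CN^d\ep^2s^{-2}+\sum_e\E\big[V_e(\nabla\psi^+(e))+V_e(\nabla\psi^-(e))-2V_e(\nabla\psi(e))\big].
\]
Let $\theta:=15k\ep\le s$. By~\eqref{e.gradU}, convexity and the density bound, each term of the sum is at most
\[
C\int_{\{\dist(t,\R\setminus J_i)>s\}}\big(V_i(t+\theta)+V_i(t-\theta)-2V_i(t)\big)\,dt\le C\theta^2V_i''(J_i)\le C\ep^2s^{-2}.
\]
Since $I_\pm\ge0$ and $\ep^2s^{-2}=n^{-7/6}$, the proof is complete.
\end{proof}

\subsection{From the sign of the mean to the sign of the field}

\begin{lemma}\label{l.sign}
One has $-\log\mu(E_\pm)\le Cn^{d-7/6}\log n$.
\end{lemma}

\begin{proof}
We treat $E_+$; the other case is identical. Let $M:=n^{1/6}$. For $x\in S\cup T$, set $\delta_x:=M$ if $|u(x)|\ge M$ and $\delta_x:=\ep$ otherwise. Then $\delta_x\le|u(x)|$, and at most $Cn^{d-2}M/\ep=Cn^{d-7/6}$ sites have $\delta_x=\ep$. For $y\in\R^{S\cup T}$, define the cell
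\[
\mathcal R(y):=\{\psi:\ 0\le\psi(x)-y(x)<\delta_x\text{ for all }x\in S\cup T\}.
\]
Let $\xi$ be uniform on $(0,M)$ and independent of $\psi^+$. Set $Z(x):=\lfloor(\psi^+(x)+\xi)/\delta_x\rfloor$ and $Y(x):=\delta_xZ(x)-\xi$. Given $\xi$, the possible cells $\mathcal R(Y)$ form a partition, and $\psi^+\in\mathcal R(Y)$. The function $y\mapsto\log\mu(\mathcal R(y))$ is concave, and relative entropy decreases upon restriction to a partition. Therefore
\[
\log\mu(\mathcal R(\E Y))\ge\E\log\mu(\mathcal R(Y))\ge-\Ent(Z\,|\,\xi)-I_+\ge-\Ent(Z)-I_+.
\]
On $\mathcal R(\E Y)$ we have $|\psi(x)-\E\psi^+(x)|\le\delta_x$, so $\mathcal R(\E Y)\subseteq E_+$ by~\eqref{e.shiftmean}.

It remains to bound $\Ent(Z)$. An integer-valued variable with first absolute moment at most $t$ has entropy at most $C\log(2+t)$, and at most $Ct\log(1/t)$ if $t\le1/2$. Let $Z':=\lfloor(\psi^++\xi)/M\rfloor$. Then $\E|\nabla Z'(e)|=\E|\nabla\psi^+(e)|/M\le C/M$. Using a spanning tree of $S\cup T$, we see that the restriction of $Z'$ to this set has entropy at most $C\log n+Cn^{d-1}M^{-1}\log M$. Each site with $\delta_x=\ep$ adds at most $C\log n$. Thus $\Ent(Z)\le Cn^{d-7/6}\log n$.
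\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.convex}]
By~\eqref{e.cut} and Lemmas~\ref{l.decouple} and~\ref{l.sign},
\[
|f(a)+f(a')-f(a+a'+1)+\log\pi_T|\le Cn^{d-8/7}.
\]
The number $\pi_T$ does not depend on $(a,a')$. Comparing the choices $(n+s+t,n)$ and $(n+s,n+t)$ gives~\eqref{e.affine}.
\end{proof}

\section{The mean of the field}\label{s.mean}

In this section and the next one we assume (U).

\begin{proposition}\label{p.mean}
For every box $D$, the mean $m(x)$ of $\phi(x)$ under $\P_D$ satisfies $|m(x)|\le C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.field} from Proposition~\ref{p.mean}]
By~\eqref{e.conc}, $\var\phi(x)\le G_r(x,x)/\lambda$. Since $G_r(x,x)\ge1/(2d)$, the upper bound follows. Let $X$ be the derivative of $\Ham$ in the direction $G_r(x,\cdot)$. Integration by parts gives $\E[\phi(x)X]=G_r(x,x)$ and $\E X^2\le G_r(x,x)/\lambda$. The lower bound follows by the Cauchy--Schwarz inequality.
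\end{proof}

To prove the proposition we may assume, by mollification, that the $V_i$ are smooth. Fix a site of $D$, translate it to the origin, and let $\rho\ge1$ be its $\ell^\infty$-distance to $\Z^d\setminus D$. With $\alpha$ from Lemma~\ref{l.nash}, set $k:=48/\alpha$ and $\ep:=\rho^{-1/2}$.

\subsection{Coupling with the periodic dynamics}
Take $N$ large, so that $D\subseteq\Lambda_{N/4}\subseteq\T_N$. Let $B_t(x)$, $x\in\T_N$, be independent two-sided Brownian motions with $B_0=0$, and let $\bar B_t$ be their spatial average. Consider
\begin{align*}
d\phi&=\nabla\cdot V'(\nabla\phi)\,dt+\sqrt2\,dB&&\text{in }D,\text{ with }\phi=0\text{ outside }D,\\
d\psi&=\nabla\cdot V'(\nabla\psi)\,dt+\sqrt2\,d(B-\bar B)&&\text{in }\T_N,\text{ with }\textstyle\sum_x\psi(t,x)=0.
\end{align*}
Both flows are strict contractions, so each equation has a unique stationary solution which is a function of the past increments of the noise. These solutions are reversible. At a fixed time, $\phi$ has law $\P_D$ and $\psi$ is, up to an additive constant, the periodic field of slope $0$.

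By reversibility, $t\mapsto\psi(-t)$ is the stationary solution of the second equation for another noise with the same law. Drive with that noise the equation with drift $\nabla\cdot V'(\ep\e_i+\nabla\,\cdot)$, and let $\psi^i$ be the time reversal of its stationary solution. The processes $\phi,\psi,\psi^1,\dots,\psi^d$ are jointly stationary in time, and all but $\phi$ are jointly stationary in space. Define
\begin{gather*}
\Psi:=\psi-\psi(0,0)+\sqrt2\,\bar B,\qquad w:=\phi-\Psi,\\
z^i:=\psi^i-\psi-(\psi^i-\psi)(0,0),\qquad v^i:=\ep x_i+z^i.
\end{gather*}
Note that $\E w(t,x)=m(x)$. For $y\in\{0,w,v^1,\dots,v^d\}$, let $\a^y:=\int_0^1V''(\nabla\psi+s\nabla y)\,ds$. The fluxes
\[
\g:=\a^w\nabla w=V'(\nabla\phi)-V'(\nabla\psi),\qquad \g^i:=\a^{v^i}\nabla v^i=V'(\ep\e_i+\nabla\psi^i)-V'(\nabla\psi)
\]
satisfy
\begin{equation}\label{e.pde}
\partial_tw=\nabla\cdot\g\ \text{ in }D,\qquad\nabla\cdot\E\g=0\ \text{ in }D,\qquad-\partial_tv^i=\nabla\cdot\g^i.
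\end{equation}
We set $\bar\a_{ij}:=\ep^{-1}\E\g^i_j(t,x)$, which does not depend on $(t,x)$.

\begin{lemma}\label{l.apriori}
If $N$ is large enough, then
\begin{equation}\label{e.sup}
\Big\|\sup_{\cyl_\rho}|w|\Big\|_k+\Big\|\sup_{\cyl_\rho}|z^i|\Big\|_k\le C\log(2\rho).
\end{equation}
If moreover $\rho\ge C$, then for all sites $x$ and bonds $e$ of $\Lambda_{\rho/2}$,
\begin{gather}
|m(x)-m(0)|\le C(|x|/\rho)^\alpha\log\rho,\qquad\|\nabla w(e)\|_k+\|\nabla v^i(e)\|_k\le C\rho^{-\alpha/3},\label{e.holder}\\
\sum_{e'\subseteq\Lambda_{\rho/2}}\|\nabla w(e')\|_2^2\le C\rho^{d-2}\log^2\rho,\qquad\|\nabla v^i(e)\|_2\le C\ep.\label{e.energy}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that, for $1\le R\le N/4$,
\begin{equation}\label{e.osc}
\|\osc_{\cyl_R}\psi\|_k\le C\log(2R).
\end{equation}
The effective resistance between $x,x'\in\Lambda_R$ is at most $C\log(2R)$. By~\eqref{e.conc}, the centered variable $\psi(t,x)-\psi(t,x')$ thus has Gaussian tails at scale $C\log^{1/2}(2R)$. The drift is centered and has Gaussian tails at scale $C$, so the same bound holds for the supremum over a unit time interval. A union bound shows that $\sup_{-R^2\le t\le0}\osc_{\Lambda_R}\psi(t,\cdot)$ has $L^k$-norm at most $C\log(2R)$.

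Next, take $\chi\ge0$ supported in $\Lambda_R$ with $\sum\chi=1$ and $|\chi|_2+R|\nabla\chi|_2\le CR^{-d/2}$. The process $\sum_x\chi(x)\psi(t,x)$ has a centered drift, of $L^k$-norm at most $C|\nabla\chi|_2\le CR^{-2}$ by~\eqref{e.conc}. Its Brownian part has variance at most $CR^{-2}$ per unit time. Its oscillation over a time $R^2$ is therefore bounded in $L^k$, which proves~\eqref{e.osc}. The same proof applies to $\psi^i$. The bound also holds for $\Psi$, since $\var\bar B_t=|t|N^{-d}$.

\emph{Step 2.} Let $M(R):=\sup_{\cyl_R}|w|$ and $L(R):=\sup_{\cyl_R}|\Psi|$. For $\rho\le R\le N/(4K)$, the functions $(\pm w-L(KR))_+$ vanish in $\cyl_{KR}$ outside $D$, and are subsolutions in $\cyl_{KR}$. At least a quarter of $\Lambda_{2R}$ lies outside $D$, so Lemma~\ref{l.nash}(i) gives
\[
M(R)\le L(KR)+\vartheta M(KR).
\]
Let $J$ be maximal with $K^J\rho\le N/4$. A union bound over unit time intervals gives $\|M(K^J\rho)\|_k\le C_D\log N$, with $C_D$ independent of $N$. By iteration and~\eqref{e.osc},
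\[
\|M(\rho)\|_k\le C\log(2\rho)+C_D\vartheta^J\log N.
\]
The last term tends to zero as $N\to\infty$. Together with~\eqref{e.osc}, this proves~\eqref{e.sup}.

\emph{Step 3.} The bounds on $m$ and $\nabla w$ in~\eqref{e.holder} follow from~\eqref{e.sup} and Lemma~\ref{l.nash}(ii). For $\nabla v^i$, apply Lemma~\ref{l.nash}(ii) in reversed time with $R=\lfloor\rho^{1/2}\rfloor$, and use~\eqref{e.osc}.

For a cutoff $\chi$ and $e=(x,x')$, one has $\nabla w\,\nabla(\chi^2w)=|\nabla(\chi w)|^2-w(x)w(x')|\nabla\chi|^2$. Take $\chi$ equal to $1$ on $\Lambda_{\rho/2}$ and supported in $\Lambda_{\rho-1}$, with $|\nabla\chi|\le C/\rho$. Testing~\eqref{e.pde} with $\chi^2w$ gives $\int_{-\rho^2}^0|\nabla(\chi w)|_2^2\,dt\le C\rho^dM(\rho)^2$. The first bound in~\eqref{e.energy} follows by stationarity of $\nabla w$.

Finally, for $\xi\in\R^d$ let $v^\xi:=\sum_i\xi_iv^i$ and $\g^\xi:=\sum_i\xi_i\g^i$. The quantity $\E|\sum_i\xi_i(\psi^i-\psi)|_2^2$ is constant in time. Differentiating it gives
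\begin{equation}\label{e.quadratic}
\sum_j\E\big[\g^\xi_j\,\nabla_jv^\xi\big]=\ep^2\,\xi\cdot\bar\a\xi.
\end{equation}
For $\xi=\e_i$, this yields $\lambda\sum_j\|\nabla_jv^i\|_2^2\le\ep\lambda^{-1}\|\nabla_iv^i\|_2$, which is the second bound in~\eqref{e.energy}.
\end{proof}

\subsection{An approximate equation for the mean}
Set $\beta:=\alpha/48$.

\begin{lemma}\label{l.flux}
If $\rho\ge C$, then $|\bar\a|\le C$ and $\xi\cdot\bar\a\xi\ge\frac\lambda2|\xi|^2$ for all $\xi\in\R^d$. Moreover, for each $\eta$ supported in $\Lambda_{\rho/4}$ with $|\eta|+\rho|\nabla\eta|+\rho^2|\nabla\nabla\eta|\le1$, and each $i$,
\begin{equation}\label{e.flux}
\Big|\sum_x\eta(x)\Big(\E\g_i(x)-\sum_j\bar\a_{ij}\nabla_jm(x)\Big)\Big|\le C\rho^{d-1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
In Step 1 we show that the coefficients $\a^y$ can be replaced by $\a^0$. We deduce the ellipticity of $\bar\a$ in Step 2, and~\eqref{e.flux} in Step 3.

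\emph{Step 1.} We claim that, for $y,y'\in\{w,v^1,\dots,v^d\}$ and $e\subseteq\Lambda_{\rho/3}$,
\begin{equation}\label{e.replace}
\big|\E\big[(\a^y-\a^0)\nabla y'\,\nabla v^i\big](e)\big|\le C\ep\rho^{-2\beta}\,\Xi,\qquad\Xi:=\sum_{e'\cap e\ne\emptyset}\|\nabla y'(e')\|_2.
\end{equation}
Let $\kappa:=\rho^{-\alpha/6}$ and $\tau:=\kappa^{1/2}$. Write $V_e=W+A$, where $W$ is the convolution of $V_e$ with an even mollifier at scale $\kappa$. Then $|W'''|\le C/\kappa$ and $|A|+|A'|\le C\kappa$.

Suppose first that $y=w$. For $0\le s\le1$, the process $Z:=\nabla\psi(e)+s\nabla y(e)$ is a semimartingale with quadratic variation $4\,dt$ and drift bounded in $L^k$. It\^o's formula reads
\[
2\int_0^\tau A''(Z)\,dt=A(Z_\tau)-A(Z_0)-\int_0^\tau A'(Z)\,dZ,
\]
and the right side has $L^k$-norm at most $C\kappa$. By~\eqref{e.holder}, also $\|W''(Z)-W''(\nabla\psi(e))\|_k\le C\kappa$. Hence
\[
\Big\|\int_0^\tau(\a^y-\a^0)(t,e)\,dt\Big\|_k\le C\kappa.
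\]
If $y=v^j$, the same argument applies in reversed time, and the same bound follows by stationarity.

Let $X:=\nabla y'(e)\nabla v^i(e)$. By~\eqref{e.pde} and~\eqref{e.energy}, $\E|\partial_tX|\le C\ep\Xi$. Interpolation between $L^2$ and $L^4$ gives $\|\nabla v^i(e)\|_{2k/(k-2)}\le C\ep^{1-4/k}$. We average the expectation in~\eqref{e.replace} over $0\le t\le\tau$, replace $X_t$ by $X_0$, and use H\"older's inequality. This bounds it by
\[
C\ep\Xi\big(\tau+\kappa\tau^{-1}\ep^{-4/k}\big)\le C\ep\Xi\,\rho^{-\alpha/12+2/k}=C\ep\Xi\,\rho^{-2\beta}.
\]

\emph{Step 2.} The bound $|\bar\a|\le C$ follows from~\eqref{e.energy}. By~\eqref{e.quadratic}, \eqref{e.replace} and $\E\nabla_jv^\xi=\ep\xi_j$,
\[
\ep^2\xi\cdot\bar\a\xi\ge\sum_j\E\big[\a^0_j|\nabla_jv^\xi|^2\big]-C\ep^2\rho^{-2\beta}|\xi|^2\ge\ep^2(\lambda-C\rho^{-2\beta})|\xi|^2.
\]

\emph{Step 3.} We use~\eqref{e.pde}, the identity $\nabla\cdot\E\g^i=0$, and the rule $\nabla_j(\eta y)=\eta\nabla_jy+y(\cdot+\e_j)\nabla_j\eta$. Summation by parts gives
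\begin{align*}
\ep\sum_x\eta\Big(\g_i-\sum_j\bar\a_{ij}\nabla_jw\Big)
&=\frac d{dt}\sum_x\eta\,wz^i+\sum_{x,j}\eta\,(\a^w-\a^{v^i})_j\nabla_jw\,\nabla_jv^i\\
&\quad+\sum_{x,j}\g_j\,z^i(\cdot+\e_j)\nabla_j\eta-\sum_{x,j}(\g^i_j-\E\g^i_j)\,w(\cdot+\e_j)\nabla_j\eta.
\end{align*}
Take expectations and average over $-\rho^2\le t\le0$. By~\eqref{e.sup} and~\eqref{e.energy}, the first and third terms contribute $O(\rho^{d-2}\log^2\rho)$. By~\eqref{e.replace} and~\eqref{e.energy}, the second contributes $O(\ep\rho^{d-1-2\beta}\log\rho)$.

For the last term, the function $y_j:=w(\cdot+\e_j)\nabla_j\eta$ is supported in $\Lambda_{\rho/3}$ and satisfies $\E|\nabla y_j|_2^2\le C\rho^{d-4}\log^2\rho$. Let $(\varphi_l,\mu_l)$ be the orthonormal eigenfunctions and the eigenvalues of the Dirichlet Laplacian in $\Lambda_{\rho/2}$. Applying~\eqref{e.conc} to $\psi^i$ and to $\psi$ gives $\var\sum_x\g^i_j\varphi_l\le C$. Also, $\sum_l\mu_l^{-1}\le C\rho^d\log\rho$, as this sum is the trace of the Green's function. By the Cauchy--Schwarz inequality in this basis,
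\[
\E\Big|\sum_x(\g^i_j-\E\g^i_j)y_j\Big|\le C\Big(\sum_l\mu_l^{-1}\Big)^{1/2}\big(\E|\nabla y_j|_2^2\big)^{1/2}\le C\rho^{d-2}\log^2\rho.
\]
Dividing by $\ep=\rho^{-1/2}$ gives~\eqref{e.flux}.
\end{proof}

\subsection{Proof of Proposition~\ref{p.mean}}
We first derive an approximate mean value property, and then conclude with a barrier.

\emph{Step 1.} Let $\rho\ge C$ and let $\mathbf s$ be the symmetric part of $\bar\a$. Choose a smooth nonincreasing function $\Theta$ on the half-line, with $\Theta'(0)<0$ and small support, such that
\[
\theta(y):=\Theta\big(\tfrac12y\cdot\mathbf s^{-1}y\big)\quad\text{and}\quad\zeta(y):=-\Theta'\big(\tfrac12y\cdot\mathbf s^{-1}y\big)
\]
are supported in $\{|y|\le1/8\}\subseteq\R^d$ and $\int\zeta=1$. By Lemma~\ref{l.flux}, we can take for $\Theta$ a fixed function times a factor between $c$ and $C$. Let $\zeta_t:=t^{-d}\zeta(\cdot/t)$. In terms of continuous derivatives, $\mathbf s\nabla\theta=-y\zeta$, so $\partial_t\zeta_t=\nabla\cdot\mathbf s\nabla[t^{1-d}\theta(\cdot/t)]$. For $0<t<1$, the function $u:=\int_t^1s^{1-d}\theta(\cdot/s)\,ds$ therefore satisfies
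\[
\sum_{i,j}\bar\a_{ij}\partial_i\partial_ju=\zeta_1-\zeta_t,\qquad\|u\|_{C^3}\le Ct^{-d-1}.
\]
Let $U(x):=u(x/\rho)$ for $x\in\Z^d$. By~\eqref{e.pde}, $\sum_{x,i}\nabla_iU\,\E\g_i=0$. Applying~\eqref{e.flux} with $\eta=ct^{d+1}\rho\nabla_iU$ and summing over $i$ gives
\[
\Big|\sum_{x,i,j}\bar\a_{ij}\nabla_iU\,\nabla_jm\Big|\le Ct^{-d-1}\rho^{d-2-\beta}.
\]
We sum by parts, expand the second differences of $U$, and use that $|m|\le C\log\rho$ on $\Lambda_\rho$. This yields
\[
\Big|\rho^{-d}\sum_xm(x)\,(\zeta_1-\zeta_t)(x/\rho)\Big|\le Ct^{-d-1}\rho^{-\beta}.
\]
We have $\rho^{-d}\sum_x\zeta_t(x/\rho)=1+O(1/(t\rho))$, and likewise for $\zeta_1$. By~\eqref{e.holder}, $|m-m(0)|\le Ct^\alpha\log\rho$ on the support of $\zeta_t(\cdot/\rho)$. Choosing $t:=\rho^{-\beta/(2d+2)}$, we obtain, for some $\gamma:=\gamma(d,\lambda)>0$,
\begin{equation}\label{e.mvp}
\Big|m(0)-\sum_x\chi(x)m(x)\Big|\le C\rho^{-\gamma}.
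\end{equation}
Here $\chi$ is the probability vector proportional to $\zeta(\cdot/\rho)$. It is even, is supported in $\Lambda_{\rho/8}$, and satisfies $\sum_x\chi(x)x_i^2\ge c\rho^2$ for each $i$.

\emph{Step 2.} For $x\in D$, let $\rho_1(x),\dots,\rho_{2d}(x)\ge1$ be the distances from $x$ to the lattice hyperplanes lying just outside the faces of $D$. Set $\Gamma:=\sum_l\rho_l^{-\gamma}\le2d$. Each term is convex, and the one attached to the nearest face gives
\[
\sum_x\chi(x)\Gamma(x)\ge\Gamma(0)+c\rho^{-\gamma}.
\]
The origin was an arbitrary site of $D$. By~\eqref{e.mvp}, there are thus $A,\rho_0$, depending only on $d$ and $\lambda$, such that neither of the functions $\pm m+A\Gamma$ attains its maximum over $D$ at a site with $\rho\ge\rho_0$. At the other sites, $|m|\le C\log(2\rho_0)$ by~\eqref{e.sup}. Hence $|m|\le C\log(2\rho_0)+2dA$ in $D$.\qed

\section{The sharp remainder for uniformly convex potentials}\label{s.sharp}

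Theorem~\ref{t.sharp} follows from Lemma~\ref{l.poly} and the next proposition.

\begin{proposition}
Under \textup{(U)}, $f$ is almost affine with exponent $d-2$.
\end{proposition}

\begin{proof}
Let $\Sigma\subseteq\Z^{d-1}$ be a box with sides in $[n,4n]$. For $s_1,s_2,t_1,t_2\ge0$ and $j=1,2$, set
\[
D_j:=[1-s_j,n+t_j]\times\Sigma,\qquad D_j':=[1-s_j,n+t_{3-j}]\times\Sigma.
\]
We show that
\begin{equation}\label{e.exchange}
F(D_1')+F(D_2')\le F(D_1)+F(D_2)+Cn^{d-2}.
\end{equation}
The choices $(s_1,t_1,s_2,t_2)=(s,t,0,0)$ and $(s,0,0,t)$ then give~\eqref{e.affine}. Step 1 deals with the entropy, Step 2 with the energy, and Step 3 with the dimension two.

\emph{Step 1.} Order the sites, and let $(\omega_x)$ be independent and uniform on $(0,1)$. Construct $\phi^j$ with law $\P_{D_j}$ one site at a time, by letting $\phi^j(x)$ be the $\omega_x$-quantile of its conditional law given the previous values. This is the Knothe map. Write $\partial_x:=\partial/\partial\omega_x$. Since $\partial_x\phi^j(x)$ is the inverse of a conditional density,
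\[
e^{-\Ham(\phi^j)}\prod_{x\in D_j}\partial_x\phi^j(x)=e^{-F(D_j)}.
\]
Let $\theta(x):=\pi\min\{1,(x_1)_+/n\}$, $w:=\phi^1-\phi^2$, and
\[
\psi^1:=\tfrac12(\phi^1+\phi^2+w\cos\theta),\qquad\psi^2:=\tfrac12(\phi^1+\phi^2-w\cos\theta).
\]
Then $\psi^j$ equals $\phi^j$ for $x_1\le0$ and $\phi^{3-j}$ for $x_1\ge n$, so it is supported in $D_j'$. For $x\in D_j'$, the value $\psi^j(x)$ depends only on $\omega_x$ and the previous variables, and $\partial_x\psi^j(x)>0$. We freeze the variables outside $D_j'$ and change the others one at a time, starting from the last. This gives
\[
\E Y_j\le e^{-F(D_j')},\qquad\text{where }Y_j:=e^{-\Ham(\psi^j)}\prod_{x\in D_j'}\partial_x\psi^j(x).
\]
For $x\in[1,n]\times\Sigma$, the two numbers $\partial_x\psi^j(x)$ have the same sum as the two numbers $\partial_x\phi^j(x)$, and their difference is no larger in absolute value. Their product is thus at least as large. The other factors are only permuted. Hence
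\[
Y_1Y_2\ge e^{-F(D_1)-F(D_2)-\Delta},\qquad\Delta:=\Ham(\psi^1)+\Ham(\psi^2)-\Ham(\phi^1)-\Ham(\phi^2).
\]
By the Cauchy--Schwarz and Jensen inequalities, \eqref{e.exchange} holds if $\E\Delta\le Cn^{d-2}$.

\emph{Step 2.} For $a\in\R$, the function $t\mapsto V_e(a+\sqrt t/2)+V_e(a-\sqrt t/2)$ has derivative between $\lambda/4$ and $1/(4\lambda)$ on $(0,\infty)$. On a bond $e=(x,x')$ we have the localization identity
\[
|\nabla(w\cos\theta)|^2-|\nabla w|^2=w(x)w(x')\big(|\nabla\cos\theta|^2+|\nabla\sin\theta|^2\big)-|\nabla(w\sin\theta)|^2.
\]
These two facts give
\begin{equation}\label{e.Delta}
\Delta\le\frac C{n^2}\sum_{0\le x_1\le n}w(x)^2-\frac\lambda4\,|\nabla(w\sin\theta)|_2^2.
\end{equation}
If $d\ge3$, then $\E w(x)^2\le C$ by~\eqref{e.conc} and Proposition~\ref{p.mean}, so $\E\Delta\le Cn^{d-2}$.

\emph{Step 3.} If $d=2$, we use the negative term in~\eqref{e.Delta}. Let $(\varphi_l,\mu_l)_{1\le l\le|\Sigma|}$ be the orthonormal eigenfunctions and the eigenvalues of the Dirichlet Laplacian on the interval $\Sigma$, so that $\mu_l\ge cl^2/n^2$. For a finitely supported function $y$ on $\Z\times\Sigma$, extended by zero, let $\hat y_l(h):=\sum_{x_2}y(h,x_2)\varphi_l(x_2)$. Then
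\[
\hat y_l(h)^2\le2|\hat y_l|_2|\nabla\hat y_l|_2\le\mu_l^{-1/2}\big(|\nabla\hat y_l|_2^2+\mu_l|\hat y_l|_2^2\big)\le\mu_l^{-1/2}|\nabla y|_2^2.
\]
Applying~\eqref{e.conc} to $\phi^1$ and $\phi^2$ gives $\var\hat w_l(h)\le Cn/l$. By Proposition~\ref{p.mean}, $\sum_l(\E\hat w_l(h))^2\le Cn$. Let $h_*:=\min(h,n-h)$, so that $\sin(\pi h/n)\ge2h_*/n$. Keeping only the bonds parallel to $\e_2$ in~\eqref{e.Delta}, we obtain
\[
\E\Delta\le\sum_{h=0}^n\sum_l\Big(\frac C{n^2}-\frac{c\,h_*^2\,l^2}{n^4}\Big)\E\hat w_l(h)^2.
\]
Only the indices $l\le Cn/(1+h_*)$ contribute positively. Therefore
\[
\E\Delta\le\frac Cn\sum_{h=0}^n\log\frac{Cn}{1+h_*}\le C.\qedhere
\]
\end{proof}

\section{Convergence of the dual surface tension}\label{s.dual}

\begin{proof}[Proof of Theorem~\ref{t.dual}]
Replacing $V_i(t)$ by $V_i(t)-q_it$ replaces $\bar\nu(p)$ by $\bar\nu(p)-p\cdot q$. So we may assume that $q=0$ and $V_i(t)\ge c_0|t|-C_0$. Let $\mathcal Z_r$ be the integral of $\exp(-\sum_{e\subseteq Q_r}V_e(\nabla\phi(e)))$ over the functions vanishing at one given site. Then $\log\mathcal Z_r=r^d\nu^*(Q_r,0)+\frac d2\log r$, and we must bound
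\[
y_r:=r^{1-d}\Big(\log\mathcal Z_r+r^d\inf_{\mathcal P}\bar\nu\Big).
\]
We compare $\bar\nu$ with the periodic surface tension in Step 1, bound $y_r$ from below and above in Steps 2 and 3, and treat (U) in Step 4.

\emph{Step 1.} Let $p\in\mathcal P$, and let $A\subseteq\T_r$ be the union of the $d$ coordinate hyperplanes. With $f$ as in Section~\ref{s.reduction}, the restriction of the periodic field to $A\setminus\{0\}$ has a density whose logarithm at $0$ is
\[
r^d\sigma_r(p)-r^d\sum_iV_i(p_i)-f(r-1,\dots,r-1).
\]
Since $\sigma_r(p)\le C$, this is $O(r^{d-1})$ by Lemmas~\ref{l.logconcave} and~\ref{l.torus}(ii). With Lemma~\ref{l.poly} and Proposition~\ref{p.convex}, we get $|\sigma_r(p)-\bar\nu(p)|\le C/r$, locally uniformly in $\mathcal P$.

On a sublevel set of $\sigma_r$, Lemma~\ref{l.torus}(i) shows that $p_i$ is the mean of a variable with values in $\{V_i<\infty\}$ whose density and first moment are bounded. So this sublevel set lies in a compact subset of $\mathcal P$ independent of $r$. It follows that $|\inf\sigma_r-\inf\bar\nu|\le C/r$.

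\emph{Step 2.} Identify $Q_r$ with $\T_r$, and let $\mathcal E$ be the set of the $dr^{d-1}$ bonds of $\T_r$ which are not bonds of $Q_r$. The function $\Phi_r$ is convex, and it is invariant under translations and under the addition of gradients. Averaging over translations gives $\Phi_r\ge r^d\inf\sigma_r$. A constant field differs by a gradient from a field supported in $\mathcal E$. Hence $\inf_{\R^{\mathcal E}}\Phi_r=r^d\inf\sigma_r$.

Let $\phi$ be the field associated with $\mathcal Z_r$. Let $(X_e)_{e\in\mathcal E}$ be independent of each other and of $\phi$, with densities proportional to $e^{-V_e}$. The vector $Y:=(X_e-\nabla\phi(e))_{e\in\mathcal E}$ has the log-concave density $e^{-\Phi_r}/(\mathcal Z_r\prod_{e\in\mathcal E}\int e^{-V_e})$. By Lemma~\ref{l.logconcave} and Step 1,
\begin{equation}\label{e.yr}
|y_r-r^{1-d}\h(Y)|\le C.
\end{equation}
Since $\h(Y)\ge\h(Y\,|\,\phi)=\h(X)\ge-Cr^{d-1}$, we get $y_r\ge-C$.

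\emph{Step 3.} Let $L:=\sum_{e\subseteq\partial Q_r}|\nabla\phi(e)|$, the sum being over bonds of $Q_r$. Since $\partial Q_r$ is connected, $|Y_e|\le|X_e|+L$. If $e,e'\in\mathcal E$ are parallel and neighboring within a face of $Q_r$, then $Y_e-Y_{e'}$ differs from $X_e-X_{e'}$ by two gradients along $\partial Q_r$. For each direction, we describe the $Y_e$ by one of them and by their differences along a spanning tree of the face. This change of variables preserves volume, and the first absolute moments of the new variables sum to at most $C(r^{d-1}+\E L)$. By~\eqref{e.yr}, subadditivity and the concavity of the logarithm,
\[
y_r\le C+C\log(1+r^{1-d}\,\E L).
\]
Next, use $V_e(t)\ge c_0|t|-C_0$ on the bonds not contained in $Q_r^\circ$, and integrate the values on $\partial Q_r$ along a forest rooted in $Q_r^\circ$. This gives $\E e^{c_0L/2}\le e^{Cr^{d-1}}\mathcal Z_{r-2}/\mathcal Z_r$. By Jensen's inequality and Step 2, $\E L\le Cr^{d-1}(1+(y_{r-2})_+)$. Thus
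\[
y_r\le C+C\log\big(1+(y_{r-2})_+\big).
\]
Since $y_1,y_2\le C$, the sequence is bounded above by induction.

\emph{Step 4.} Assume (U) and return to the original potentials. Choose $p$ with $V_i'(p_i)=q_i$. Translating the field by an affine function of slope $p$ gives
\[
\nu^*(Q_r,q)=\Big(1-\frac1r\Big)\sum_i\big(p_iq_i-V_i(p_i)\big)+\tilde\nu^*(Q_r,0),
\]
where $\tilde\nu^*$ is associated with $\tilde V$. The sum lies between $c|q|^2$ and $C|q|^2$. By the previous steps, $\tilde\nu^*(Q_r,0)$ is within $C(d,\lambda)/r$ of its limit. Both bounds of the theorem follow.
\end{proof}

\end{document}
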